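\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Linear Trade-off for Approximating Fr\'echet Distance\\ in Strongly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two polygonal curves in $\mathbb{R}^d$ with $n$ and $m\le n$ vertices. For every fixed $d$, integer $k\ge1$ and $\eps\in(0,1)$, we approximate their Fr\'echet distance within a factor of $2k+1+\eps$ in expected time $\tO(nm^{1/2+1/(4k+2)})$. The output is always correct, and the same bounds hold for the discrete Fr\'echet distance. In particular, ratio $5+\eps$ takes $\tO(nm^{3/5})$ time and ratio $7+\eps$ takes $\tO(nm^{4/7})$ time. Running time $\tO(n^{3/2+\gamma})$ thus needs only ratio $O(1/\gamma)$. The best previous ratio was $2^{O(1/\gamma)}$, and it was known for the discrete distance alone.
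\end{abstract}

\section{Introduction}

The \emph{Fr\'echet distance} compares two curves while respecting the order of their points. Let $\tau$ and $\sigma$ be polygonal curves in $\mathbb{R}^d$ with $n$ and $m\le n$ vertices. A \emph{matching} moves one point along each curve from its start to its end, continuously and without going back. Its cost is the largest Euclidean distance that occurs between the two points, and $d_F(\tau,\sigma)$ is the least cost of a matching. In the \emph{discrete Fr\'echet distance} $\tilde d_F(\tau,\sigma)$, the points sit at vertices, and in each step one or both jump to the next vertex.

\head{Exact algorithms.} Both distances can be computed in $\tO(nm)$ time~\cite{AG95,EM94}. For general curves, only logarithmic factors have been saved since; see Chan and Hair~\cite{CH26}. Under the Orthogonal Vectors Hypothesis, strongly subquadratic time is impossible for exact algorithms~\cite{Bri14}, and for $m=n$ it is impossible for every ratio below $3$~\cite{BOS19}.

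\head{Approximation algorithms.} Cheng, Huang and Zhang~\cite{CHZ25} obtained the first constant ratio in strongly subquadratic time, namely $7+\eps$ in $O(nm^{0.99}\log(n/\eps))$ time. Liu and Wang~\cite{LW26} improved the ratio and the time. Van der Horst and Ophelders~\cite{HO26} reached $3+\eps$ in $\tO(nm^{2/3})$ time. Faster algorithms exist when $m$ is much smaller than $n$~\cite{Bla26,HO26}.

Two recent papers go below $n^{5/3}$ for $m=n$ at the price of a larger ratio. Huang, Wang and Zhang~\cite{HWZ26} achieve $O(n^{1+\gamma})$ time with a ratio bound that is doubly exponential in $(1/\gamma)\log(2/\gamma)$. For the discrete distance, Katz~\cite{Kat26} achieves ratio $2^{k+1}-1+\eps$ in $\tO(n^{3/2+1/(4k+2)})$ time. Table~\ref{tab} lists these bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
Setting & Ratio & Running time & Reference\\\hline
$d_F,\tilde d_F$ & $7+\eps$ & $\tO(nm^{0.99})$ & \cite{CHZ25}\\
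$d_F$ & $5+\eps$ & $\tO(nm^{8/9})$ & \cite{LW26}\\
$\tilde d_F$ & $5+\eps$ & $\tO(nm^{4/5})$ & \cite{LW26}\\
$d_F,\tilde d_F$ & $3+\eps$ & $\tO(nm^{2/3})$ & \cite{HO26}\\
$d_F,\tilde d_F$ & $\exp\exp O(\gamma^{-1}\log(2/\gamma))$ & $O(n^{1+\gamma})$ & \cite{HWZ26}\\
$\tilde d_F$, $m=n$ & $2^{k+1}-1+\eps$ & $\tO(n^{3/2+1/(4k+2)})$ & \cite{Kat26}\\\hline
$d_F,\tilde d_F$ & $2k+1+\eps$ & $\tO(nm^{1/2+1/(4k+2)})$ expected & Theorems~\ref{thm:main} and~\ref{thm:disc}
\end{tabular}
\caption{Constant approximations in fixed dimension.}\label{tab}
\end{table}

\head{Our results.} For every fixed $k\ge1$, we give a $(2k+1+\eps)$-approximation of $d_F$ (Theorem~\ref{thm:main}) and of $\tilde d_F$ (Theorem~\ref{thm:disc}) in expected time $\tO(nm^{(k+1)/(2k+1)})$. These are the exponents of Katz, but the ratios $3,7,15,31,\ldots$ become $3,5,7,9,\ldots$, and the continuous distance and unequal sizes are covered. The case $k=1$ is already in~\cite{HO26}. The case $k=2$ is, to our knowledge, the first algorithm with ratio below $7$ that beats the exponent $5/3$ for $m=n$. The case $k=3$ keeps the ratio of~\cite{CHZ25} and lowers the exponent of $m$ from $0.99$ to $4/7$. Unlike the algorithms in~\cite{HO26,HWZ26,Kat26}, ours is randomized, though only its running time depends on the random choices.

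We take from~\cite{CHZ25} the use of surrogates for subcurves, the use of sampling to separate subcurves with many matches from those with few, and the use of simplification to limit steep matchings. Precomputed reachability against an auxiliary curve appears in~\cite{LW26}. What we add is a way to build surrogates from surrogates so that their errors add instead of doubling, and a pruning procedure that makes these surrogates sufficient.

\section{Background}

We treat $d$, $k$ and $\eps$ as constants, and $\tO$ hides polylogarithmic factors. We use a real RAM; the floor function is needed only to locate the ports defined below. Fix a threshold $\delta>0$ and put
\[
\eta=\frac{\eps\delta}{4k+5},\qquad e_i=i(\delta+2\eta)\quad(0\le i\le k).
\]
A curve with $h$ edges is parameterized over $[0,h]$, with its vertices at the integers. An \emph{interval} $I=[a,b]$ has integer ends and length $|I|=b-a$. We identify it with its subcurve. It is \emph{dyadic} if $|I|$ is a power of two that divides $a$.

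For curves $X$ and $Y$, the rectangle $X\times Y$ is the product of their parameter ranges. Its closed unit squares are the \emph{cells}. A matching between subcurves is a bi-monotone path in this rectangle, and we speak of the cost of the path. In each cell, the pairs at distance at most $\theta$ form a convex set~\cite{AG95}.

\head{Free space graph.} Divide every edge of Euclidean length $\ell$ evenly into $\max\{1,\lceil\ell/\eta\rceil\}$ parts. The ends of the parts are \emph{ports}. The nodes of the graph $G_\theta(X,Y)$ are the pairs of ports that are within distance $\theta$ and include at least one vertex. There is an arc from $u$ to $v$ if they lie in a common cell and $u\le v$ in both coordinates. We draw arcs as segments. By convexity, every path of the graph has cost at most $\theta$. All our thresholds are $O(\delta)$, so a cell has $O(1)$ nodes.

\begin{lemma}\label{lem:round}
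Suppose that a bi-monotone path of cost at most $\theta$ joins two points that each have an integer coordinate. Round their coordinates down to ports. Then the resulting points are joined by a path in $G_{\theta+\eta}(X,Y)$.
\end{lemma}
\begin{proof}
Choose a sequence of points along the path, from its start to its end, such that each has an integer coordinate and consecutive ones share a cell. Round them all. This preserves their order and their common cells. Only one coordinate of each point changes, and the corresponding curve point moves by at most $\eta$.
\end{proof}

\head{Planarity.} The nodes on the left and bottom sides of a rectangle are its \emph{entries}. Those on the top and right sides are its \emph{exits}. Order each kind along the boundary from the top-left corner to the bottom-right corner. An exit is \emph{live} if some entry reaches it.

\begin{lemma}\label{lem:planar}
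Let $u\preceq u'$ be entries and $v\preceq v'$ be exits. If $u$ reaches $v'$ and $u'$ reaches $v$, then $u$ reaches $v$ and $u'$ reaches $v'$. Consequently, an entry that reaches two exits reaches every live exit between them.
\end{lemma}
\begin{proof}
The ends of the two paths interleave on the boundary, so the paths share a point $p$. If $p$ is a node, split the arcs through it and exchange the paths there. Otherwise $p$ is interior to an arc of each path, and these two arcs lie in a common cell. The tail of either arc is coordinatewise at most $p$, and so at most the head of the other. Hence we can again exchange the paths.

For the consequence, take an entry that reaches the live exit. Apply the first statement with the earlier of the two given exits if that entry precedes the given entry, and with the later one otherwise.
\end{proof}

\head{Compressed curves.} A \emph{grammar} is a collection of curves called \emph{symbols}. Each symbol is a single edge, possibly of length zero, or the concatenation of two earlier symbols at a common endpoint. It stores its endpoints and its number of edges. In a grammar of depth $D$, a subcurve of a symbol can be expressed with $O(D)$ new symbols and no increase in depth. Joining $t$ symbols by connecting edges needs $O(t)$ new symbols and adds $O(\log t)$ to the depth. Our grammars have depth $O(\log n)$. Appendix~\ref{app} proves the next lemma, in which $Z$ is drawn horizontally.

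\begin{lemma}\label{lem:table}
Fix a curve $J$ and a threshold $\theta=O(\delta)$. For every symbol $Z$, given the tables of its descendants, we can build in $\tO(|J|)$ time a \emph{table} that supports the following operations on $G_\theta(Z,J)$.
\begin{enumerate}
\item[(a)] In $O(1)$ time, report the ends of a path from the bottom side to the top side, or report that there is none.
\item[(b)] In $\tO(1)$ time, decide whether a given exit is live. In $\tO(1)$ time, find for a given entry $u$ a contiguous part $E(u)$ of the exit boundary such that $u$ reaches exactly the live exits in $E(u)$.
\item[(c)] Suppose that the bottom-left corner reaches the top-right corner. Given ports $y_1<\dots<y_t$ of $J$, find points $(z_j,y_j)$ on one such path in $\tO(|J|+t)$ time.
\end{enumerate}
\end{lemma}

\section{Overview of the decision procedure}\label{sec:overview}

Let $\rho$ be the least power of two that exceeds a suitable constant and satisfies $\rho^{2k+1}\ge m$. Put
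\[
N=\rho^{2k+1}=\Theta(m),\qquad c=\rho^k .
\]
Repeat the last vertices so that $\sigma$ has $N$ edges and $\tau$ consists of $O(n/N)$ pieces of $N$ edges. Let $G=G_{\delta+\eta}(\tau,\sigma)$, with $\tau$ horizontal. We process the pieces from left to right with the following subroutine.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{\textbf{Procedure \textsc{Reach}}

\textbf{Input:} the square formed by a piece of $\tau$ and $\sigma$, and a set $A$ of nodes of $G$ on its left side.

\textbf{Output:} a set $B$ of nodes on its right side. It contains all those that $A$ reaches in $G$. Each node of $B$ is joined to a node of $A$ by a bi-monotone path of cost at most $(2k+1+\eps)\delta$.}}
\medskip

If $(0,0)$ is not a node, we answer no. Otherwise we start with $A=\{(0,0)\}$, pass each output to the next call, and answer yes if the last output contains the top-right corner. A yes implies $d_F(\tau,\sigma)\le(2k+1+\eps)\delta$. By Lemma~\ref{lem:round}, $d_F(\tau,\sigma)\le\delta$ forces a yes. We will implement \textsc{Reach} in expected time $\tO(N\rho^{k+1})$.

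\subsection{Technical overview of \textsc{Reach}}

\noindent\textbf{Alternating surrogates.} Suppose that a part of $\sigma$ has been replaced by a \emph{surrogate} $X$ at distance $e$, for which reachability is cheap to compute. To keep all matchings of cost $\delta$, we must compare $X$ with $\tau$ at threshold $e+\delta$. Suppose that this comparison matches $X$ with a subcurve $Q$ of $\tau$. Using $Q$ as a new surrogate for the part of $\sigma$ would give error $2e+\delta$. We instead use $X$ as a surrogate for $Q$, which gives error $e+\delta$.

Accordingly, each of our $k$ rounds takes the surrogates of one curve from sampled concatenations of the current surrogates of the other curve. The final error is about $k\delta$. Propagating reachability through such a surrogate gives ratio about $2k+1$.

\head{Gates.} Round $i$ aims for surrogates of intervals of length $\rho^i$. A minimal interval on which it fails is a \emph{gate}. Since the sample missed all its matches, a gate has at most about $c$ of them. So matchings can cross it in only few places.

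\head{Covers.} We use the gates to confine all matchings to rectangles of total perimeter $\tO(cN)$. After step $i$, each rectangle has one side that consists mostly of intervals of length at least $\rho^i$ with surrogates. Testing a gate of round $i+1$ against that side then costs $\tO(\rho)$ per unit of length. These tests give the rectangles of step $i+1$. After step $k$, the surrogates carry reachability through what remains.

The tables of the samples cost $\tO(N^2/c)$ and the tests cost $\tO(\rho cN)$. Both equal $\tO(N\rho^{k+1})$.

\section{Decision algorithm for Fr\'echet distance}\label{sec:main}

Until the end of the proof of Lemma~\ref{lem:reach}, $\tau$ denotes one piece, and both curves are parameterized over $[0,N]$. A \emph{traversal} is a path of $G$ from the left side to the right side of $\tau\times\sigma$. We write $R\times W$ for the closed rectangle spanned by intervals $R$ and $W$ of different curves, whichever of them is horizontal, and call $R$ and $W$ its \emph{ranges}. If a traversal meets a rectangle, their intersection is a subpath from an entry to an exit.

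\subsection{Preprocessing}

We assign surrogates to dyadic intervals of both curves in rounds $0,\ldots,k$. A surrogate assigned in round $i$ is within Fr\'echet distance $e_i$ of its interval and is never changed. In round $0$, every unit interval becomes its own surrogate.

\head{Letters, gates and zones.} Unit intervals are \emph{$i$-good}. A longer dyadic interval is $i$-good if its halves are $i$-good and it has a surrogate by the end of round $i$. Goodness passes to dyadic subintervals and to later rounds. The maximal $i$-good intervals are the \emph{$i$-letters}; they partition each curve.

An \emph{$i$-gate} is a dyadic interval of length at most $\rho^i$ that is not $i$-good although its halves are. Its halves are $i$-letters, and distinct $i$-gates have disjoint interiors. There are no $0$-gates.

Let $Q_1,\ldots,Q_t$ be the $i$-gates contained in an interval $R$, in order. The \emph{$i$-sections} of $R$ run from the start of $R$ to the end of $Q_1$, from the start of each $Q_j$ to the end of $Q_{j+1}$, and from the start of $Q_t$ to the end of $R$. Thus consecutive sections overlap in a gate. If $t=0$, the only section is $R$. The $i$-sections of a whole curve are its \emph{$i$-zones}. Every $i$-section lies in an $i$-zone, and every $i$-zone is a union of $i$-letters. The $i$-zones of a curve have total length at most $2N$.

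\begin{lemma}\label{lem:letters}
An $i$-zone contains $O(\log N)$ $i$-letters shorter than $\rho^i$.
\end{lemma}
\begin{proof}
The dyadic parent of such a letter has length at most $\rho^i$ and is not $i$-good, so it contains a gate. If that gate is outside the zone, the parent also overlaps the gate at the corresponding end of the zone. It then contains the latter, since overlapping dyadic intervals are nested. Hence the parent is one of the $O(\log N)$ dyadic intervals that contain a gate of the zone.
\end{proof}

\head{Straight intervals.} Round $1$ begins as follows. For each dyadic interval $I$ without a surrogate, take $\eta$-nets of the balls of radius $\delta+\eta$ around its first and last vertices. Test the $O(1)$ segments from the first net to the second, each in $O(|I|)$ time~\cite{AG95}. If one is within Fr\'echet distance $e_1$ of $I$, make it the surrogate of $I$. This succeeds whenever $I$ is within distance $\delta+\eta$ of some segment. The subintervals of such an $I$ have the same property, so $I$ is $1$-good.

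\begin{lemma}\label{lem:cone}
There is $\kappa=O(\log N)$ with the following property. Let $i\ge1$. If the projection of a path of $G$ on one curve lies in an interval of length $g\ge1$, then its projection on the other curve meets at most $\kappa g$ $i$-letters.
\end{lemma}
\begin{proof}
Cut the path into at most $g$ parts that each project into one edge of the first curve. Every dyadic interval inside the other projection of a part is within distance $\delta+\eta$ of a segment, and so is good. That projection is covered by $O(\log N)$ such intervals and two unit intervals. Each of these lies in one letter.
\end{proof}

\head{Windows and sampling.} Let $0\le i<k$. Number the $i$-letters of each $i$-zone from $0$. For a power of two $s\le N$, an \emph{$s$-window} of the zone is the union, if nonempty, of its letters with numbers in $[js,(j+2)s)$ for an integer $j\ge0$. Windows with different zones or different $s$ count as distinct. Any $s$ or fewer consecutive letters of a zone lie in an $s$-window, and a letter lies in at most two $s$-windows of a zone. So the windows of all $i$-zones have total length $O(N\log N)$.

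Let $\#U$ be the number of letters in a window $U$. Join their surrogates in order by connecting edges to get a curve $X(U)$. Both ends of a connecting edge are within $e_i$ of the vertex shared by the two letters. Hence $d_F(X(U),U)\le e_i$.

We say that $U$ \emph{accepts} a dyadic interval $Q$ of the other curve if $G_{e_{i+1}}(X(U),Q)$ has a path from the bottom to the top. We use three facts.
\begin{enumerate}
\item[(A1)] The ends of such a path delimit a subcurve of $X(U)$ within distance $e_{i+1}$ of $Q$.
\item[(A2)] If a path of $G$ projects onto $Q$ and into $U$, then $U$ accepts $Q$. Indeed, some subcurve of $X(U)$ is within distance $\delta+\eta+e_i$ of $Q$, and Lemma~\ref{lem:round} applies.
\item[(A3)] If $U$ accepts $Q$, so does every window of the same zone that contains $U$.
\end{enumerate}

In round $i+1$, sample every window $U$ of every $i$-zone independently with probability
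\[
\min\Bigl\{1,\ \frac{5\ln N}{c}\cdot\frac{|U|}{\#U}\Bigr\}.
\]
Add the symbols of $X(U)$ for the sampled $U$ to a grammar that we call the \emph{library}. Build the table of each library symbol for every dyadic interval of both curves and every threshold in
\[
\Theta=\{e_1,\ldots,e_k,\ e_k+\eta,\ \delta+e_k+3\eta\}.
\]
Every dyadic interval that lacks a surrogate and is accepted by a sampled window now receives one, by (A1) and Lemma~\ref{lem:table}(a).

Each round adds $O(\log N)$ to the depth. Every surrogate needs $O(\log N)$ symbols outside the library. So, for a dyadic $J$ and a threshold in $\Theta$, we can build the table of a surrogate in $\tO(|J|)$ time, and that of any $X(U)$ in $\tO(\#U\cdot|J|)$ time.

\begin{lemma}\label{lem:sparse}
The preprocessing takes expected time $\tO(N^2/c)$. With probability $1-O(N^{-4})$, for every $i<k$ and every $(i+1)$-gate $Q$, the windows of the $i$-zones satisfy
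\begin{equation}\label{eq:sparse}
\sum_{U\text{ accepts }Q}\frac{|U|}{\#U}\le c .
\end{equation}
In that case at most $c$ windows accept $Q$, and those with at most $t$ letters have total length at most $ct$.
\end{lemma}
\begin{proof}
Condition on the earlier rounds. The expected sum of $\#U$ over the sampled windows is at most $(5\ln N/c)\sum_U|U|=\tO(N/c)$. This bounds the expected number of new library symbols up to a logarithmic factor, and the tables of one symbol cost $\tO(N)$.

If a dyadic interval $Q$ violates~\eqref{eq:sparse}, the probability that no sampled window accepts it is at most $N^{-5}$. If one accepts it, then $Q$ has a surrogate and is not an $(i+1)$-gate. Take a union bound over the $O(N)$ intervals and the $k$ rounds. The last statement follows from $|U|/\#U\ge1$ and $|U|/\#U\ge|U|/t$, respectively.
\end{proof}

We assume~\eqref{eq:sparse} in the bounds on weight and time until Lemma~\ref{lem:reach}. Correctness never depends on it.

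\subsection{Construction of covers}

\noindent\textbf{\textsc{Probe}$(Q,V)$.} The input is an $(i+1)$-gate $Q$ and an interval $V$ in a specified $i$-zone of the other curve. Let $v$ be the number of letters of this zone that meet $V$. Test every $s$-window of the zone that meets $V$ and has $s<2v$, and return those that accept $Q$. The \emph{markers} of a returned $s$-window are its at most four letters whose numbers are multiples of $\lceil s/2\rceil$.

\begin{lemma}\label{lem:probe}
\textsc{Probe}$(Q,V)$ takes $\tO(\rho|V|+|Q|)$ time. Suppose that a path of $G$ has projections $Q$ and $M\subseteq V$, and that $M$ meets $j$ letters of the zone. Then the probe returns a window $U\supseteq M$ with $\#U\le4j$ that has a marker meeting $M$.
\end{lemma}
\begin{proof}
For each $s$, the tested windows have $O(v)$ letters in total. So the time is $\tO(v|Q|)$. We have $|Q|\le\rho^{i+1}$, and $v=O(|V|/\rho^i+\log N)$ by Lemma~\ref{lem:letters}. The time bound follows.

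Let $s$ be the least power of two with $s\ge j$. Then $s<2j\le2v$. An $s$-window containing the $j$ letters is tested, and it accepts $Q$ by (A2). Since $j\ge\lceil s/2\rceil$, one of these letters is a marker.
\end{proof}

A \emph{fenced rectangle} $\Gamma=R\times W$ has a set of \emph{fences} for each range. A fence is a point or an interval that meets the range, and the two ends of the range are always fences. If $R$ has $f_R$ fences and $W$ has $f_W$ fences, the \emph{weight} of $\Gamma$ is $f_R|W|+f_W|R|$. We say that $\Gamma$ \emph{catches} a traversal $\pi$ if, for each range, the projection of $\pi\cap\Gamma$ meets a fence of that range.

An \emph{$i$-cover} is a family of fenced rectangles, possibly overlapping, with the following properties.
\begin{enumerate}
\item[(C1)] Each rectangle has a designated range that lies in a specified $i$-zone.
\item[(C2)] Each fence is a point or an $i$-good interval.
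\item[(C3)] For every traversal $\pi$ and every cell that meets $\pi$, some rectangle contains the cell and catches $\pi$.
\end{enumerate}
The weight of the cover is the total weight of its rectangles.

\begin{lemma}\label{lem:base}
If $\tau$ has more than $N/c$ $1$-letters, we can construct a $1$-cover of weight $\tO(cN)$ in $\tO(\rho cN)$ time.
\end{lemma}
\begin{proof}
Gates and sections are those of round $1$. First suppose that one curve has no gate, so that it is a single zone. Take the whole square, with extra fences on $\sigma$ at the multiples of $h=\lfloor N/(c\kappa)\rfloor$. We have $h\ge1$ because $\rho$ is large enough. The weight is $\tO(cN)$. If a traversal avoided these fences, its projection on $\tau$ would meet at most $\kappa h\le N/c$ letters by Lemma~\ref{lem:cone}. But this projection is all of $\tau$.

Now suppose that both curves have gates. We visit part of the quadtree of $\tau\times\sigma$, starting at the root. Both ranges of a visited square $I\times J$ contain gates, and we do the following there.
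\begin{enumerate}
\item Probe the first and last gates of $I$ against $J$, and those of $J$ against $I$.
\item Output $I\times J'$ for the first and last sections $J'$ of $J$, and $I'\times J$ for the first and last sections $I'$ of $I$. Each range receives as fences the markers from step 1 that meet it.
\item Visit the children in which both ranges contain gates. There is one exception: if all four children qualify and no probe returned a window, skip the bottom-left and top-right children.
\end{enumerate}

\emph{Correctness.} (C1) and (C2) are immediate. Each range of an output rectangle contains a probed gate. Suppose that a traversal meets the rectangle and that, inside it, its projection on one range avoids both ends. Then its other projection is the entire other range, which contains a probed gate. By Lemma~\ref{lem:probe}, the first projection meets a marker. So an output rectangle catches every traversal that meets it.

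A half of $I$ or $J$ without a gate lies in the first or last section. Hence a child that does not qualify lies in an output rectangle. It remains to consider the skipped children. A traversal that meets the bottom-left child goes on to cross the right half of $I$ or the upper half of $J$ within $I\times J$. When all children qualify, these halves contain the last gates, so some probe returns a window. The top-right child is symmetric. Thus no traversal meets a skipped child. Unit squares never qualify, so (C3) follows.

\emph{Cost.} Consider the visited squares of side $D$. They have $O(N/D)$ distinct ranges. For a fixed range, at most $2c$ windows accept its first or last gate. A tested window has length $O(D)$, so it meets the other range of $O(1)$ of the squares having the fixed range. Hence the probes at this depth return $O(cN/D)$ windows in total.

A square whose probes return nothing has at most two visited children, whose sides sum to at most $D$. So the total side length of the visited squares grows by $O(cN)$ per depth. Over all depths it is $\tO(cN)$. A square that returns $t$ windows takes $\tO(\rho D)$ time and outputs weight $O((t+1)D)$. Summing proves both bounds.
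\end{proof}

\head{From an $i$-cover to an $(i+1)$-cover.} Let $1\le i<k$. Here gates and sections are those of round $i+1$, and letters and windows are those of $i$-zones. For an $(i+1)$-zone $Z$, let $s(Z)$ be the least power of two that is at least $\min\{5\kappa|Z|,N\}$. Apply the first rule to every rectangle of the $i$-cover, and the second rule for as long as possible.

\begin{enumerate}
\item[\textbf{R1.}] Let $R\times W$ be a rectangle with designated range $W$. If $R$ contains no gate, output the rectangle with the same fences and with $R$ designated. Otherwise, take each section $Z$ of $R$ that meets a fence of $R$. Output $Z\times W$ and call \textsc{Probe}$(Q,W)$ for the at most two gates $Q$ in $Z$. Apart from the ends of its ranges, the fences of $Z\times W$ are the fences of $R$ that meet $Z$.
\item[\textbf{R2.}] Suppose that a probe of $Q$ returns a window $U$. Take each of the two $(i+1)$-zones $Z\supseteq Q$ and each $s(Z)$-window $\hat U\supseteq U$ of the $i$-zone of $U$. If the triple $(Q,Z,\hat U)$ is new, output $Z\times\hat U$ and call \textsc{Probe}$(Q',\hat U)$ for the at most two gates $Q'$ in $Z$. The markers from these calls that meet $\hat U$ become its fences.
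\end{enumerate}
The designated range of $Z\times W$ and of $Z\times\hat U$ is $Z$.

\begin{lemma}\label{lem:step}
Given an $i$-cover of weight $w$, the rules produce an $(i+1)$-cover of weight $O(w)+\tO(cN)$ in $\tO(\rho(w+cN))$ time.
\end{lemma}
\begin{proof}
\emph{Cost.} By (C2), a fence contains no gate. So it meets at most three sections, which we find by binary search. The sections of $R$ have total length at most $2|R|$. Hence R1 outputs weight $O(w)$.

For R2, fix $Q$ and $Z$. The windows $\hat U$ are distinct and accept $Q$ by (A3). By Lemma~\ref{lem:sparse}, there are at most $c$ of them, and their total length is at most $2c\,s(Z)=\tO(c|Z|)$. The windows that accept a gate of $Z$ have $O(c)$ markers. Each marker meets $O(1)$ of the $s(Z)$-windows of its zone. So the rectangles for $Q$ and $Z$ have total weight $\tO(c|Z|)$. Summing over the zones gives $\tO(cN)$.

By Lemma~\ref{lem:probe}, the probes for an output rectangle cost $\tO(\rho)$ times its weight. This also pays for applying R2 to the returned windows.

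\emph{Correctness.} (C1) and (C2) hold by construction. Let a cell $C$ meet a traversal $\pi$. Take a rectangle $\Gamma=R\times W$ of the $i$-cover that contains $C$ and catches $\pi$, where $W$ lies in the specified $i$-zone $Y$. We may assume that $R$ contains a gate, since otherwise $\Gamma$ is kept. Let $\pi'=\pi\cap\Gamma$. Its projection $P$ on $R$ meets a fence $F$.

\emph{Case 1: $P$ contains no gate.} Take the section $Z$ that begins with the last gate of $R$ starting strictly before $P$, or the first section if there is no such gate. The next gate of $R$, if any, ends strictly after $P$. So $Z$ contains $P$ and every unit interval of $R$ that meets $P$. It follows that $Z\times W$ is output and contains $C$ and $\pi'$. It inherits $F$. Since $P\ne R$, the path $\pi'$ starts or ends over an end of $W$. Hence $Z\times W$ catches $\pi$.

\emph{Case 2: $P$ contains a gate.} Call the gates in $P$ \emph{crossed}; they are consecutive. For each crossed gate $Q$, fix a subpath of $\pi'$ that projects onto $Q$, and let $M_Q$ be its projection on $W$. Call $Q$ \emph{handled} if it is probed, in the zone $Y$, against an interval containing $M_Q$.

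As in Case 1, the sections that contain a crossed gate cover $P$ and every unit interval of $R$ that meets $P$. One of them meets $F$. So R1 handles some crossed gate.

Let $Q$ be handled, and let $Z\supseteq Q$ be an $(i+1)$-zone. Let $M\supseteq M_Q$ be the projection on $W$ of the part of $\pi'$ over $Z$. It meets at most $\kappa|Z|$ letters by Lemma~\ref{lem:cone}. By Lemma~\ref{lem:probe}, the probe returns a window $U\supseteq M_Q$ with at most $4\kappa|Z|$ letters. The letters of $U$ and the letters of $Y$ that meet $M$ together form at most $5\kappa|Z|$ consecutive letters. They lie in an $s(Z)$-window $\hat U$, so R2 outputs $Z\times\hat U$. This has three consequences.
\begin{itemize}
\item The rectangle contains every cell of $\Gamma$ that lies over $Z$ and meets $\pi$.
\item It catches $\pi$. Indeed, $Q$ contains an end of $Z$, and \textsc{Probe}$(Q,\hat U)$ supplies a marker that meets $M_Q$.
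\item If $Z$ contains another crossed gate $Q'$, then $Q'$ is handled, because $M_{Q'}\subseteq M\subseteq\hat U$.
\end{itemize}
By the third point and induction in both directions, every crossed gate is handled. The cell $C$ lies over a section that contains a crossed gate, and hence over a zone that contains one. The first two points give (C3).
\end{proof}

\subsection{Implementation of \textsc{Reach}}

A \emph{tile} is a square whose ranges are dyadic and include a $k$-good one. Two tiles are nested or have disjoint interiors.

\begin{lemma}\label{lem:tiles}
In $\tO(N\rho^{k+1})$ time, we can find tiles with disjoint interiors and total side length $\tO(N\rho^{k+1})$ that together contain every cell met by a traversal.
\end{lemma}
\begin{proof}
If $\tau$ has at most $N/c$ $1$-letters, take all tiles that have one of them as a range. They cover the square, and their total side length is at most $N^2/c$.

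Otherwise Lemmas~\ref{lem:base} and~\ref{lem:step} give a $k$-cover of weight $\tO(cN)$ in $\tO(\rho cN)$ time. First take all tiles of side $c$. Their total side length is at most $N^2/c$. Then, for each rectangle $R\times W$ of the cover, partition the designated range $W$ into its maximal $k$-good subintervals. The strips over the parts of length at least $c=\rho^k$ are already covered. A shorter part $I$ is a $k$-letter of the zone, or its dyadic parent extends beyond $W$. By Lemma~\ref{lem:letters}, there are $O(\log N)$ such parts. Cover each $R\times I$ by tiles with range $I$; their total side length is at most $|R|+2|I|$. Finally, discard duplicates and the tiles contained in others.
\end{proof}

\begin{lemma}\label{lem:transfer}
Given a tile $Q\times J$ and a set $A$ of its entries in $G$, we can compute in $\tO(|Q|)$ time a set $B$ of exits that includes all those reached from $A$ in $G$. Each exit in $B$ is joined to an entry in $A$ by a bi-monotone path of cost at most $(2k+1+\eps)\delta$.
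\end{lemma}
\begin{proof}
By symmetry, assume that $Q$ is horizontal and has a surrogate $Z$. By Lemma~\ref{lem:round}, $G_{e_k+\eta}(Z,Q)$ has a path from corner to corner. Apply Lemma~\ref{lem:table}(c) to the $O(|Q|)$ ports $q$ of $Q$ that occur in boundary nodes of the tile. This gives nondecreasing positions $z(q)$ on $Z$. For the ends of $Q$, we choose the ends of $Z$. Then
\[
d_F\bigl(Q[q,q'],Z[z(q),z(q')]\bigr)\le e_k+\eta\qquad\text{for }q\le q'.
\]
Let $f(q)$ be $z(q)$ rounded down to a port, and let $\theta=\delta+e_k+3\eta$. The map $\phi(q,y)=(f(q),y)$ sends the entries and exits of the tile to entries and exits of $G_\theta(Z,J)$, and it weakly preserves their order.

Put an exit $(q',y')$ in $B$ if some $(q,y)\in A$ with $q\le q'$ has the property that $\phi(q,y)$ reaches $\phi(q',y')$. For a fixed entry, the conditions $q\le q'$ and $\phi(q',y')\in E(\phi(q,y))$ select a contiguous set of exits. We find these sets by binary search, take their union, and keep the exits whose images are live. By Lemma~\ref{lem:table}(b), this computes $B$ in $\tO(|Q|)$ time.

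If $(q,y)\in A$ reaches $(q',y')$ in $G$, then $Z[z(q),z(q')]$ is within distance $\delta+e_k+2\eta$ of $J[y,y']$. So $(q',y')\in B$ by Lemma~\ref{lem:round}.

Conversely, suppose that $(q,y)$ puts $(q',y')$ in $B$. Then $J[y,y']$ is within distance $\theta$ of $Z[f(q),f(q')]$, which is within $\eta$ of $Z[z(q),z(q')]$. Therefore
\[
d_F\bigl(Q[q,q'],J[y,y']\bigr)\le\delta+2e_k+5\eta=(2k+1)\delta+(4k+5)\eta=(2k+1+\eps)\delta.\qedhere
\]
\end{proof}

To carry out \textsc{Reach}, we flag the input nodes. We process the tiles of Lemma~\ref{lem:tiles} in the depth-first order of the quadtree, with children ordered bottom-left, bottom-right, top-left, top-right. For each tile, we apply Lemma~\ref{lem:transfer} to its flagged entries and flag the resulting exits. We return the flagged nodes on the right side of the square.

\begin{lemma}\label{lem:reach}
This implementation of \textsc{Reach} is always correct, and its expected running time is $\tO(N\rho^{k+1})$.
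\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transfer} and concatenation, every flagged node is joined to an input node by a path of the required cost.

Take a traversal that starts at an input node. Assign to each of its nodes $(x,y)$ the cell with bottom-left corner $(\min\{\lfloor x\rfloor,N-1\},\min\{\lfloor y\rfloor,N-1\})$. This cell contains the arc leaving the node, and it lies in a unique chosen tile. Assign the arc to that tile. The cells are nondecreasing in both coordinates, so their tiles occur in the processing order. A maximal run of arcs assigned to one tile leads from an entry of the tile to an exit. By induction, the last node of every run is flagged. In particular, the end of the traversal is flagged.

If~\eqref{eq:sparse} holds, the time after preprocessing is $\tO(N\rho^{k+1})$. It always holds with $O(N\log N)$ in place of $c$, and then the same analysis gives $\tO(N^3)$. Lemma~\ref{lem:sparse} now bounds the expectation.
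\end{proof}

We return to the original curves. Section~\ref{sec:overview} makes $O(n/N)$ calls to \textsc{Reach}, and $\rho^{k+1}=O(m^{(k+1)/(2k+1)})$. This proves the following.

\begin{theorem}\label{thm:decide}
Fix $d$, an integer $k\ge1$ and $\eps\in(0,1)$. Given $\delta>0$ and polygonal curves $\tau,\sigma$ in $\mathbb{R}^d$ with $n\ge m$ vertices, we can in expected time $\tO(nm^{(k+1)/(2k+1)})$ correctly report either that $d_F(\tau,\sigma)>\delta$ or that $d_F(\tau,\sigma)\le(2k+1+\eps)\delta$.
\end{theorem}

Colombe and Fox~\cite{CF21} show that, in fixed dimension, an $\alpha$-approximate decision procedure yields a $(1+\eps)\alpha$-approximation of $d_F$ with $O(\log(n/\eps))$ calls and $\tO(n)$ additional time. We apply this result as in~\cite{CHZ25} and rescale $\eps$.

\begin{theorem}\label{thm:main}
Fix $d$, an integer $k\ge1$ and $\eps\in(0,1)$. Given polygonal curves $\tau,\sigma$ in $\mathbb{R}^d$ with $n\ge m$ vertices, a randomized algorithm runs in expected time $\tO(nm^{1/2+1/(4k+2)})$ and always returns a value between $d_F(\tau,\sigma)$ and $(2k+1+\eps)\,d_F(\tau,\sigma)$.
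\end{theorem}

\section{Decision algorithm for discrete Fr\'echet distance}

For $\tilde d_F$, let the ports be just the vertices, and let all subcurves start and end at vertices. The arcs of $G_\theta$ are then the three steps of a discrete matching. So Lemma~\ref{lem:round} is trivial, and Lemmas~\ref{lem:planar} and~\ref{lem:table} keep their proofs, with operation (c) returning nodes. Repeating a vertex does not change $\tilde d_F$. Discrete matchings can be restricted, concatenated and composed, so (A1)--(A3) and Lemma~\ref{lem:transfer} remain valid.

The only other geometric step is the treatment of straight intervals. Read a segment as a sequence of two possibly equal points, and test the same candidates under $\tilde d_F$. A part of a discrete matching over one edge uses at most two vertices of that curve. Hence Lemma~\ref{lem:cone} holds as before. The rest of Section~\ref{sec:main} is combinatorial, and Theorem~\ref{thm:decide} holds for $\tilde d_F$.

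The search for $\delta$ follows~\cite{BM16}. Distance zero is detected by deleting consecutive repeated vertices and comparing the sequences. Otherwise $\tilde d_F$ is a positive distance between two vertices. A well-separated pair decomposition~\cite{CK95} gives, in $O(n\log n)$ time, $O(n)$ positive numbers $t$ such that every such distance is within a factor of two of one of them. List the values $t(1+\eps)^j$, for integers $j$, that lie in $[t/2,4t]$. One of them lies in $[\tilde d_F,(1+\eps)\tilde d_F]$.

Binary search on the sorted list finds a value $\delta$ with answer yes whose predecessor, if any, has answer no. Then $\delta\le(1+\eps)\tilde d_F$ and $\tilde d_F\le(2k+1+\eps)\delta$. We return $(2k+1+\eps)\delta$ and rescale $\eps$.

\begin{theorem}\label{thm:disc}
Under the assumptions of Theorem~\ref{thm:main}, a randomized algorithm runs in expected time $\tO(nm^{1/2+1/(4k+2)})$ and always returns a value between $\tilde d_F(\tau,\sigma)$ and $(2k+1+\eps)\,\tilde d_F(\tau,\sigma)$.
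\end{theorem}

\section{Discussion and future work}

Alternating between the two curves makes each round of compression add $2$ to the ratio. This gives ratio $O(1/\gamma)$ in time $\tO(n^{3/2+\gamma})$. The natural goal is ratio $O(1/\gamma)$ in time $O(n^{1+\gamma})$, which we have neither proved nor refuted.

Our method stops at the exponent $3/2$ because the tables cost $N^2/c$ while the covers have weight $cN$. To pass it, one could tabulate a sampled window only where it is needed. However, later rounds query the same window at larger thresholds, where it may have many more matches, and we have no bound on this growth. We also leave open whether our algorithm can be derandomized and whether the exponent $5/3$ can be lowered at ratio $3+\eps$.

\appendix
\section{Data structure for compressed curves}\label{app}

We prove Lemma~\ref{lem:table}. Representing reachability by boundary intervals is due to Alt and Godau~\cite{AG95}. Composing boundary tables along a grammar is familiar from edit distance on compressed strings~\cite{HLLW13}. Since $Z$ may be much longer than $J$, we store data only for the line that separates its two parts.

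\head{Operation (b).} We maintain that $E(u)$ is empty or starts at an exit that $u$ reaches. We also build the same structure for the reversed graph, drawn rotated by $180^\circ$. An exit is live exactly when its set $E$ in the reversed structure is nonempty. So it suffices to compute $E(u)$.

Let $Z=Z_1Z_2$. Let $\beta_1=Z_1\times J$ and $\beta_2=Z_2\times J$ have the functions $E_1$ and $E_2$, and let $L$ be their common side. Let $L^*$ consist of the nodes $w$ of $L$ that are live in $\beta_1$ and have $E_2(w)\ne\emptyset$. We store $L^*$ from top to bottom, together with the sets $E_2(w)$.

For an entry $u$ of $Z\times J$ that lies in $\beta_2$, put $E(u)=E_2(u)$. This is valid because an exit in $\beta_2$ that is live in $Z\times J$ is live in $\beta_2$. For any other entry, compute $E_1(u)$. The nodes of $L^*$ that $u$ reaches are those in $E_1(u)$. If there are none, then $u$ reaches only exits on the top side of $\beta_1$, and we let $E(u)$ be the part of $E_1(u)$ on that side.

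Otherwise let $w$ and $w'$ be the first and last nodes of $L^*$ in $E_1(u)$. Start $E(u)$ where $E_1(u)$ starts if that point is on the top side, and where $E_2(w)$ starts if not. End it where $E_2(w')$ ends.

We check this choice with Lemma~\ref{lem:planar}. A node between $w$ and $w'$ cannot reach an exit before $E_2(w)$, since $w$ would reach that exit too. Likewise, it cannot reach an exit after $E_2(w')$. So $E(u)$ contains every exit that $u$ reaches. Conversely, take a live exit in $E(u)$. If it lies in $E_2(w')$, it is reached through $w'$. Otherwise it lies between the start of $E(u)$ and the start of $E_2(w')$. Since $u$ reaches both of these, it reaches the exit.

A query makes one recursive call and $O(1)$ binary searches, so it takes $\tO(1)$ time. Computing $L^*$ needs $O(|J|)$ queries.

It remains to treat a symbol that is a single edge. Use the same rule with the axes exchanged, along a balanced binary tree on the edges of $J$. The leaves are single cells, which we solve by inspection, and each separating line has $O(1)$ nodes. Then list all $O(|J|)$ boundary nodes and shrink each $E(u)$ to start and end at live exits. This takes $\tO(|J|)$ time.

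\head{Operation (a).} An entry $u$ reaches the top side exactly when $E(u)$ starts there. For a single edge, we inspect the $O(1)$ bottom nodes. For $Z=Z_1Z_2$, a path from the bottom to the top stays in $\beta_1$, stays in $\beta_2$, or passes through a node $w$ of $L$. For each $w$, we use $E_2(w)$ to test whether it reaches the top of $\beta_2$. We use the reversed structure to test whether it is reached from the bottom of $\beta_1$. These tests also give the ends of the path, which we store. The time is $\tO(|J|)$.

\head{Operation (c).} A subproblem consists of a symbol, an entry $u$, an exit $v$ reached by $u$, and some requested heights between those of $u$ and $v$. If $u$ and $v$ lie in the same half of the rectangle, descend into that half. Otherwise scan the nodes of $L$ between their heights, using operation (b), for a node $w$ that $u$ reaches and that reaches $v$. Split the subproblem and the requested heights at $w$, and drop any part without a request. At a single edge, find the path by a graph search in the cells between the two heights, and read off the requested points.

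All these subpaths extend to one path between the corners. At each depth there are at most $t$ subproblems, and their height ranges have disjoint interiors. So the total time is $\tO(|J|+t)$. \qed

\end{document}
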